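\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Limits of stable polynomials on tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Laguerre--P\'olya theorem and its extension to several variables
describe the limits of polynomials with no zeros in a product of half
planes. We take up the same problem on the tube over a convex cone $K$.
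We prove the theorem for every symmetric cone, including the positive
definite matrices and the Lorentz cones. In the other direction, we show
that $e^{-\ip zw}$ is a limit of polynomials with no zeros in the tube
over $K\times K^*$ only when $K$ is symmetric. It follows that the
Borcea--Br\"and\'en characterization of stability preservers holds for
$K$ exactly when $K$ is simplicial.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a real vector space of finite dimension $n$. A \emph{cone} is
a nonempty open convex cone $K\subset V$ whose closure contains no line.
A polynomial on $V_\C$ is \emph{$K$-stable} if it has no zeros in the
tube $\Omega_K=V+iK$. The orthant $K=\R_+^n$ gives the usual stable
polynomials. Other cones arise from multicomponent Lee--Yang theorems
\cite{LS} and from hyperbolic polynomials; see \cite{JT}. We write
$K^*\subset V^*$ for the open dual cone, and $x\le y$ if $y-x\in\ov K$.

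Our subject is the \emph{Laguerre--P\'olya class} $\cL(K)$ of nonzero
entire functions which are locally uniform limits of $K$-stable
polynomials. Describing such limits is the reason for Sz\'asz's
inequality \cite{Sz} and for its multivariable versions, due to
Borcea--Br\"and\'en \cite{BB} and Knese \cite{Kn}. We use these
inequalities in the following form.

\begin{theorem}[See \cite{Kn}, Theorems 1.5 and 1.8]\label{szasz}
Suppose $K$-stable polynomials $p_j$ converge coefficientwise to a formal
power series, and that the $p_j$ and the series all vanish to the same
finite order at $0$. Then the $p_j$ converge locally uniformly.
\end{theorem}

To deduce this from \cite{Kn}, take a basis of $V$ inside $K$. The bounds
there involve only the three lowest homogeneous parts of $p_j$, and they
are uniform as long as the lowest part stays away from zero at
$(1,\dots,1)$. It does, because by Hurwitz's theorem its limit is stable.

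Let $\cP(K)$ be the set of nonzero entire functions satisfying
\begin{equation}\label{polya}
|f(x+iy)|\le |f(x+iy')|\qquad\text{whenever } -y'\le y\le y'.
\end{equation}
This combines the two monotonicity lemmas of \cite[Section 7]{Kn}. A
$K$-stable $p$ satisfies \eqref{polya}: for $a,b\in K$ the polynomial
$q(t)=p(x+ia+tb)$ has no zeros in the upper half plane, so
$|q(-i)|\le|q(i)|$. Hence $\cL(K)\subset\cP(K)$. In one variable,
equality is a form of the Laguerre--P\'olya theorem. For the orthant the
limits were described by Levin \cite[Chapter IX]{Le}; see also
\cite[Section 6]{BB}. The approximants there are Jensen polynomials,
formed one coordinate at a time, and that construction needs a product of
half planes.

The class $\cL$ also governs linear maps. A linear map $T$ on polynomials
\emph{preserves $K$-stability} if it sends each $K$-stable polynomial to
a $K$-stable polynomial or to $0$. Its \emph{symbol} is the formal series
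$T[e^{-\ip zw}]$, where $w\in V_\C^*$ and $T$ acts on $z$.

\begin{theorem}[Borcea--Br\"and\'en \cite{BB}]\label{BBthm}
Let $K=\R_+^n$. A linear map of rank at least two preserves $K$-stability
if and only if its symbol belongs to $\cL(K\times K^*)$.
\end{theorem}

Generalizing a problem of Lieb and Sokal, Br\"and\'en
\cite[Problem 5.1]{Br} asked for the preservers of other cones. Partial
results appear in \cite{LS}, and Liu \cite{Liu} recently determined which
constant coefficient heat semigroups preserve $K$-stability.

We shall find out how much of this theory survives beyond the orthant.
The answer involves \emph{symmetric} cones: those which are self-dual for
some inner product and on which the linear automorphisms act
transitively. Examples are the positive definite matrices, the Lorentz
cones, and their products.

\begin{theorem}\label{LP}
Let $K$ be a symmetric cone and $f$ an entire function. The following are
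equivalent.
\begin{enumerate}
\item[(a)] $f\in\cL(K)$.
\item[(b)] $f\in\cP(K)$.
\item[(c)] $f=e^{-Q}g$, where $Q$ is a real quadratic form whose polar
form is nonnegative on $K\times K$, and $g$ is an entire function with
$\log^+|g(z)|=o(|z|^2)$ such that $g(z)\neq0$ and $|g(\bar z)|\le|g(z)|$
for $z\in\Omega_K$.
\end{enumerate}
\end{theorem}

One might expect this for every cone. For instance, $e^{-\ip zw}$ always
lies in $\cP(K\times K^*)$, since
$2\ip{y'}{v'}-2\ip yv=\ip{y'+y}{v'-v}+\ip{y'-y}{v'+v}$. Yet this one
function detects symmetry, and it does so through its first few
coefficients.

\begin{theorem}\label{main}
For any cone $K$ the following are equivalent.
\begin{enumerate}
\item $K$ is symmetric.
\item $\cL(K\times K^*)=\cP(K\times K^*)$.
\item $e^{-\ip zw}\in\cL(K\times K^*)$.
\item There are $K\times K^*$-stable polynomials whose Taylor polynomials
of degree two converge to $1-\ip zw$.
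\item Every linear map of rank at least two which preserves $K$-stability
has its symbol in $\cL(K\times K^*)$.
\end{enumerate}
\end{theorem}

Taking $K$ to be the cone over a square, we see that the
Laguerre--P\'olya theorem fails for a polyhedral cone in $\R^6$.
Condition (5) is one half of Theorem \ref{BBthm}. The two halves together
single out the \emph{simplicial} cones, the linear images of $\R^n_+$.

\begin{theorem}\label{simplicial}
The conclusion of Theorem \ref{BBthm} holds for a cone $K$ if and only if
$K$ is simplicial.
\end{theorem}

We do not classify the preservers for other cones, so Br\"and\'en's
problem remains open; Theorem \ref{simplicial} rules out its natural
candidate answer. Nor do we decide, for an arbitrary cone $K$, whether
$\cL(K)=\cP(K)$.

To prove Theorem \ref{LP} we truncate a Taylor series, which creates
unwanted zeros, and then drive those zeros to the real axis with a heat
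flow in inverted coordinates. De Bruijn \cite{dB} showed that if a real
polynomial $q$ has its zeros in $|\Im t|\le\eta$, then $e^{-s\partial^2}q$
is real-rooted for $s\ge\eta^2/2$. That much time would destroy the
approximation. We need to know that crowded zeros become real sooner.

\begin{theorem}\label{heat}
There is an absolute constant $C$ with the following property. Let
$\sigma>0$, and let $q\in\R[t]$ be nonzero. Suppose each nonreal zero of
$q$ lies in a closed disk with real center, of some radius $\rho$, which
contains at least $\rho^2/\sigma$ zeros of $q$ counted with multiplicity.
Then $e^{-C\sigma\partial^2}q$ is real-rooted.
\end{theorem}

Limiting zero distributions under this flow are studied in
\cite{HHJK,HJK}, in the latter by the saddle point method, which we also
use. Here we need every zero to be real, uniformly in $q$.

Sections \ref{sec:gauss}--\ref{sec:approx} contain the proofs of
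Theorems \ref{LP} and \ref{heat}. In Sections \ref{sec:intervals} and
\ref{sec:symmetric} we get symmetry out of condition (4) by counting
zeros. Section \ref{sec:symbols} deals with linear maps.

\section{The Gaussian factor}\label{sec:gauss}

Here we show that (b) implies (c) in Theorem \ref{LP}. This part works
for every cone. Write $\Omega=\Omega_K$, fix $e\in K$, and let
$f\in\cP(K)$.

If $f(x+iy')=0$ with $y'\in K$, then \eqref{polya} gives $f(x+iy)=0$ for
an open set of $y$, which is impossible. So $L=\log f$ is holomorphic on
$\Omega$. By \eqref{polya}, $G_v=-\partial_vL$ has nonnegative imaginary
part for $v\in K$. For $y\in K$, Nevanlinna's representation of
$t\mapsto G_v(ty)$ shows that $G_v(iRy)/(iR)$ has a finite nonnegative
limit as $R\to\infty$. The functions $G_v(Rz)/R$ therefore form a normal
family, and they converge on the uniqueness set $iK$. Integrating, we get
\begin{equation}\label{blowdown}
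R^{-2}L(Rz)\to -Q(z)\quad\text{locally uniformly on }\Omega.
\end{equation}
Here $Q$ is holomorphic, positively homogeneous of degree two and real on
$iK$, and $\Im\partial_vQ\ge0$ for $v\in K$.

We claim $Q$ is a polynomial. If $-Me\le x\le Me$ and $s>0$, monotonicity
places $\Im Q(x+ise)$ between the two numbers
\[
\Im Q((\pm M+is)e)=\mp 2Ms\,Q(ie),
\]
which tend to $0$ with $s$. By reflection, $t\mapsto Q(x+te)$ is entire
for each $x\in V$. For large $|t|$ it equals $-t^2Q(ie+ix/t)$, since it
does so on the positive imaginary axis. Hence the Taylor series of $Q$ at
$ie$ stops at degree two. Thus $Q$ is a real quadratic form, and
$2Q(v,y)=\Im\partial_vQ(iy)\ge0$ for $v,y\in K$.

Put $g=e^Qf$. Then $g\ne0$ and $|g(\bar z)|\le|g(z)|$ on $\Omega$. The
plurisubharmonic functions $u_R(z)=R^{-2}\log|g(Rz)|$ tend to $0$ on
$\Omega$ by \eqref{blowdown}. So $\limsup u_R\le0$ uniformly on compact
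subsets of $\Omega\cup-\Omega$. For $-Ae\le y\le Ae$, \eqref{polya} gives
\begin{equation}\label{mixed}
u_R(x+iy)\le u_R(x+iAe)+Q(Ae)-Q(y).
\end{equation}
Given $|z|\le1$ and a large $M$, average $u_R$ over the circle
$z+M\lambda e$, $|\lambda|=1$. Apart from a set of $\lambda$ of measure
$O(1/M)$, this circle lies in a compact subset of $\Omega\cup-\Omega$
independent of $z$. On the exceptional set the imaginary part is bounded
independently of $M$, and by \eqref{mixed} so is $\limsup u_R$, from
above. Hence $\limsup_R\sup_{|z|\le1}u_R\le O(1/M)$. Letting
$M\to\infty$ gives $\log^+|g(z)|=o(|z|^2)$.

\section{Heat flow and crowded zeros}\label{sec:heat}

This section is devoted to Theorem \ref{heat}. For $s\ge0$ the operator
$1-s\partial_i\partial_j$ preserves stability, and hence so does
$e^{-s\partial_i\partial_j}$ \cite{LS,BB}. In particular
$e^{-s\partial^2}$ preserves real-rootedness. Moreover,
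\[
e^{-s\partial^2}(q_0\cdots q_m)(t)=
\Big[\prod_{i<j}e^{-2s\partial_i\partial_j}
\prod_i (e^{-s\partial^2}q_i)(t_i)\Big]_{t_0=\dots=t_m=t}.
\]
So $e^{-s\partial^2}(q_0\cdots q_m)$ is real-rooted whenever the $q_i$
are real and each $e^{-s\partial^2}q_i$ is real-rooted.

Choose a disk as in the hypothesis for each nonreal zero. Vitali's
covering lemma selects disjoint disks $D_i$, of radii $\rho_i$, whose
concentric triples cover all the nonreal zeros. Assign to $i$ the zeros
in $D_i$. Assign every other conjugate pair of nonreal zeros to some $i$
whose tripled disk contains it. This factors $q=q_0q_1\cdots q_m$, where
$q_0$ is real-rooted and, for $i\ge1$, $q_i$ is real, has degree at least
$\rho_i^2/\sigma$, and has its zeros in a disk of radius $3\rho_i$ with
real center. The theorem follows, with $C=9C_0$, from the next lemma.

\begin{lemma}\label{cluster}
There is an absolute constant $C_0$ such that $e^{-C_0\partial^2/D}q$ is
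real-rooted for every $q\in\R[t]$ of degree $D\ge1$ with all zeros in
$|t|\le1$.
\end{lemma}

\begin{proof}
De Bruijn's theorem handles bounded $D$, so let $D$ be large. Rescale so
that the zeros lie in $|t|\le c$, where $c$ is a small absolute constant.
By de Bruijn's theorem again, it is enough to show that
$u=e^{-\partial^2/(2D)}q$ does not vanish at any $x$ with
$\eta:=\Im x\ge D^{-1/2}$. By Walsh's theorem \cite[Section 5.3]{RS}, the
zeros of $u$ are within $c$ of those of $e^{-\partial^2/(2D)}t^D$, which
lie in $[-2,2]$. So we may assume $|x|\le3$.

Up to a nonzero constant, $u(x)$ is the integral over any vertical line
of
\[
q(t)e^{D(t-x)^2/2}=:e^{D\varphi(t)}.
\]
For $|t|\ge1/4$ we have $\varphi'=J-x$, where
\[
J(t)=t+\frac1t+\sum_{j\ge1}m_jt^{-j-1},\qquad m_j\in\R,\quad|m_j|\le c^j.
\]
Since the $m_j$ are real, $\Im J(a+iy)=y\,\kappa(a,y^2)$ with
\[
\kappa(a,v)=1-\frac1{a^2+v}+O(c),\qquad
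\partial_v\kappa(a,v)=\frac{1+O(c)}{(a^2+v)^2}>0.
\]
On the boundary of $\{\Im t>0,\ |t|>3/4\}$ we have $\Im J\le0$. By the
argument principle this region contains a unique $t_*=a+ib$ with
$J(t_*)=x$. As $\kappa(a,b^2)=\eta/b>0$, it satisfies
$1-O(c)\le|t_*|\le5$. We integrate over $\Re t=a$.

Write $\Re\varphi(a+iy)=\psi(y^2)+\eta y$. Then $\psi'(v)=-\kappa(a,v)/2$
for $a^2+v\ge1/16$. On that range $\psi$ is concave, so
\[
\psi(y^2)\le\psi(b^2)-\frac{\eta}{2b}(y^2-b^2).
\]
This inequality can be rewritten as
\[
\frac1D\log|q(a+iy)|\le\frac1D\log|q(t_*)|
+\frac12\big(1-\kappa(a,b^2)\big)(y^2-b^2),
\]
where we take $q$ monic. In this form it also holds for $a^2+y^2<1/16$,
because then the left side is at most $\log(1/4+c)$ and the right side is
at least $-1/2-O(c)$. Consequently,
\begin{equation}\label{descent}
\Re\varphi(t_*+i\theta)\le\Re\varphi(t_*)-\frac{\eta\theta^2}{2b}
\qquad\text{for all }\theta\in\R.
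\end{equation}

Let $A=\varphi''(t_*)=1-t_*^{-2}+O(c)$. By \eqref{descent},
$\Re A\ge\eta/b$. Also $|A|\ge c_1b$, where $c_1,c_2,c_3$ will denote
positive absolute constants. Indeed, if $|a|\ge1/2$ then
$\Im A=2ab|t_*|^{-4}+O(cb)$, and otherwise $b>|a|$ and
$\Re A\ge1-O(c)$. Thus $|A|^2\ge c_1\eta$. Put $\theta_0=\delta|A|$, with
$\delta$ a small absolute constant. Then
\begin{equation}\label{gain}
\frac{D\eta\theta_0^2}{2b}\ge c_2D^{1/4},\qquad D|A|^3\ge c_2D^{1/4}.
\end{equation}
By \eqref{descent}, the range $|\theta|\ge\theta_0$ contributes
$O(e^{-c_3D^{1/4}})$ to
\[
I=\int_\R e^{D(\varphi(t_*+i\theta)-\varphi(t_*))}\,d\theta.
\]

Since $\varphi'''$ is bounded near $t_*$, on the disk
$|\theta|\le4\theta_0$ there is a conformal coordinate $\zeta$ with
\[
\varphi(t_*+i\theta)-\varphi(t_*)=-A\zeta^2/2,\qquad
d\theta/d\zeta=1+O(|\zeta|/|A|).
\]
The points $\pm\theta_0$ become $\zeta_\pm=\pm\theta_0(1+O(\delta))$, and
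$D\Re(A\zeta_\pm^2)/2\ge c_2D^{1/4}$ by \eqref{descent} and \eqref{gain}.
As $\Re A>0$, both numbers $\pm A^{1/2}\zeta_\pm$ have argument in
$(-\pi/4,\pi/4)$. Deform the path from $\zeta_-$ to $\zeta_+$ into a
segment of the line $A^{-1/2}\R$ together with two arcs of circles about
$0$. On each arc $\Re(A\zeta^2)$ is smallest at $\zeta_\pm$. Therefore
\[
I=\Big(\frac{2\pi}{DA}\Big)^{1/2}\big(1+O((D|A|^3)^{-1/2})\big)
+O(e^{-c_3D^{1/4}}).
\]
By \eqref{gain} and $|A|=O(1)$, this is nonzero for large $D$.
\end{proof}

\section{Approximation on symmetric cones}\label{sec:approx}

We now complete Theorem \ref{LP} by showing that (c) implies (a).

We use these standard facts \cite{FK,Loos}. A symmetric cone $K$ is the
interior of the cone of squares of a Euclidean Jordan algebra, with unit
$e$, rank $r$, trace $\tr$ and determinant $\Delta$. The inner product
$\ip zw=\tr(zw)$ identifies $K^*$ with $K$. Each $x\in V$ has a spectral
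decomposition $\sum_1^r\lambda_jc_j$, with orthonormal idempotents
$c_j\in\ov K$ summing to $e$, and $\Delta(x)=\prod\lambda_j$. The map
$\Delta(z)z^{-1}$ is a polynomial of degree $r-1$, the polynomial
$\Delta$ is $K$-stable, and $z\mapsto-z^{-1}$ preserves
$\Omega=\Omega_K$. Finally, the generic norm
\[
h(z,w)=\Delta(w)\Delta(w^{-1}-z)=1-\ip zw+\cdots
\]
is a polynomial with $h(tz,w)=h(z,tw)$. For matrices it is $\det(I-zw)$.

The formula shows that $h$ is $K\times K$-stable, and
\begin{equation}\label{hN}
h_N(z,w):=h(z,w/N)^N\to e^{-\ip zw}.
\end{equation}
If $Q(z)=\ip z{\Phi z}$ is as in (c), with $\Phi$ self-adjoint, then
$\Phi+\delta I$ maps $K$ into $K$ for $\delta>0$. Substituting
$w=\Phi z+\delta z$ in \eqref{hN} shows that $e^{-Q}\in\cL(K)$.

It remains to treat $g$. Write $g^\#(z)=\ov{g(\bar z)}$. The real entire
function
\[
F(z,s)=\tfrac12\big((1-is)g(z)+(1+is)g^\#(z)\big)
\]
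has no zeros in the tube over the symmetric cone $K\times\R_+$, and
$F(z,i)=g(z)$. So it suffices to prove the following.

\begin{theorem}\label{minimal}
Let $K$ be symmetric. If $f$ is a real entire function with no zeros in
$\Omega_K$ and $\log^+|f(z)|=o(|z|^2)$, then $f\in\cL(K)$.
\end{theorem}

\begin{proof}
After a real translation and a scaling, $f(0)=1$. The functions
$u_R(z)=R^{-2}\log|f(Rz)|$ are harmonic on $\Omega$ and at most $o(1)$ on
bounded sets. The function $u_R(\lambda e)$ has nonnegative mean over
$|\lambda|=1$ and is symmetric under conjugation. By Harnack's
inequality, $u_R\to0$ locally uniformly on $\Omega$.

It is enough to approximate $f(z+\delta(\tr z)e)$ for each $\delta>0$,
and we rename this function $f$. The substitution moves
$\ov K\setminus\{0\}$ into $K$. Hence, as $R\to\infty$,
\begin{equation}\label{lower}
|f(z)|\ge e^{-o(R^2)}\quad\text{if }\ \Im z\in\ov K,\quad
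\tr\Im z\ge\tfrac4{25\sqrt r}|z|,\quad |z|\le\sqrt r R.
\end{equation}

Fix $\epsilon>0$ and put $k=\lceil\epsilon R^2\rceil$. Let $f_k$ be the
Taylor polynomial of $f$ of degree $k$, and define
\[
P(\zeta)=\Delta(\zeta)^{2k}f_k(-R\zeta^{-1}).
\]
This is a real polynomial whose top homogeneous part is $\Delta^{2k}$.
By Lemma \ref{crowded} below, for large $R$ every polynomial
$t\mapsto P(x+te)$, $x\in V$, satisfies the hypothesis of Theorem
\ref{heat} with $\sigma=1/k$. So
\[
\tilde P=e^{-C\partial_e^2/k}P
\]
is real-rooted on each line $x+\R e$, and its top part is still
$\Delta^{2k}$. The homogenization of $\tilde P$ is then hyperbolic with
respect to $(e,0)$, and its hyperbolicity cone contains $K\times\{0\}$.
By G\aa rding's theorem \cite{Ga}, $\tilde P$ is $K$-stable.

Now undo the inversion. The function
$p_R(z)=\Delta(z/R)^{2k}\tilde P(-Rz^{-1})$ has no zeros in $\Omega$. Let
$Y$ be a standard normal variable and $\tau=i\sqrt{2C/k}\,Y$. Then
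$\tilde P(\zeta)=\E\,P(\zeta+\tau e)$, and computing in the subalgebra
generated by $z$ gives
\[
p_R(z)=\E\Big[\Delta(e-\tau z/R)^{2k}\,
f_k\big(z(e-\tau z/R)^{-1}\big)\Big].
\]
The expression in brackets is a polynomial in $(z,\tau)$. So $p_R$ is a
$K$-stable polynomial with $p_R(0)=1$.

As $R\to\infty$ we have $\tau/R\to0$ and
$2k\tau/R\to2i\sqrt{2C\epsilon}\,Y$. Each Taylor coefficient in $z$ of
the bracket is a polynomial in $Y$ of bounded degree, and it converges to
the corresponding coefficient of
$\exp(-2i\sqrt{2C\epsilon}\,Y\tr z)f(z)$. Thus
\[
p_R(z)\to e^{-4C\epsilon(\tr z)^2}f(z)
\]
coefficientwise, and locally uniformly by Theorem \ref{szasz}. Let
$\epsilon\to0$.
\end{proof}

\begin{lemma}\label{crowded}
In the setting of the proof above, the following holds for all large $R$
and all $x\in V$. Each nonreal zero of $t\mapsto P(x+te)$ lies in a
closed disk with real center, of some radius $\rho$, which contains at
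least $k\rho^2$ zeros.
\end{lemma}

\begin{proof}
Let $x=\sum\lambda_jc_j$, and set
\[
z(t)=-R\sum_j\frac{c_j}{t+\lambda_j},\qquad
\phi(t)=f(z(t)),\qquad \phi_k(t)=f_k(z(t)).
\]
Then $P(x+te)=\phi_k(t)\prod(t+\lambda_j)^{2k}$ vanishes to order at
least $k$ at each $-\lambda_j$. Let $t_0=a+iy$ be a zero with $y>0$, and
let $d=\min_j|t_0+\lambda_j|\ge y$. If $d\le1$, a unit disk about some
$-\lambda_j$ will do.

Suppose then that $d>1$, and that for every $\rho\ge y$ the disk of
radius $\rho$ about $a$ contains fewer than $k\rho^2$ zeros. All the
$o(k)$ terms below are uniform in $x$ and $t_0$. On the disk
$|t-t_0|\le d/2$ we have $|z(t)|\le2\sqrt rR/d$. Cauchy's estimates on
the ball of radius $8\sqrt rR$ give
\begin{equation}\label{trunc}
|\phi|,\,|\phi_k|\le e^{o(k)},\qquad
|\phi-\phi_k|\le e^{o(k)}(4d)^{-k}
\end{equation}
on that disk. At $t_1=t_0+id/4$ we have $|z(t_1)|\le\sqrt rR/d$ and
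$\tr\Im z(t_1)\ge4R/(25d)$. By \eqref{lower} and \eqref{trunc},
$|\phi_k(t_1)|\ge e^{-o(k)}$.

Let $\mu(\rho)$ be the mean of $\log|\phi_k|$ over $|t-t_0|=\rho$, and
let $\nu(\rho)$ count the zeros in $|t-t_0|\le\rho$. Poisson's inequality
at $t_1$ gives $\mu(d/3)\ge-o(k)$, while $\mu(d/2)\le o(k)$. By Jensen's
formula, $\nu(d/3)\le\theta k$ with $\theta=o(1)$. By assumption,
$\nu(\rho)\le25k\rho^2$ for $\rho\ge y/4$. Therefore
\[
\mu(y/4)\ge-o(k)-\int_0^d\min(25k\rho^2,\theta k)\frac{d\rho}\rho
\ge-o(k)(1+\log d).
\]

On the other hand, $\phi$ has no zeros in $|t-t_0|\le y/2$, because
$z(t)\in\Omega$ there. Also $|\phi(t_0)|\le e^{o(k)}(4d)^{-k}$ by
\eqref{trunc}. Harnack's inequality gives
$|\phi|\le e^{o(k)}(4d)^{-k/3}$ on $|t-t_0|=y/4$, and by \eqref{trunc}
the same holds for $\phi_k$. So $\mu(y/4)\le o(k)-\frac k3\log(4d)$. For
large $R$ the two bounds are incompatible.
\end{proof}

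\section{Zero counting and order intervals}\label{sec:intervals}

From here through Section \ref{sec:symmetric}, $K$ is an arbitrary cone.
Let $\cT(K)$ be the space of tempered distributions on $V$ whose Fourier
transform is supported in $\ov{K^*}\cup-\ov{K^*}$. It is closed under
translations, positive dilations, multiplication by polynomials, and
limits. Recall that tempered distributions with Fourier transform
supported in $\ov{K^*}$ are exactly the boundary values of holomorphic
functions of moderate growth on $\Omega_K$ \cite{Vl}.

For $w\in K^*$, the order interval $[0,w]=\{w':0\le w'\le w\}$ has
support function
\begin{equation}\label{Nw}
N_w(z)=\max_{0\le w'\le w}\ip z{w'}=\min_{z'\ge0,\ z'\ge z}\ip{z'}w.
\end{equation}
The second equality is conic duality. We define $N_z$ on $V^*$ for
$z\in K$ in the same way.

\begin{theorem}\label{intervals}
If condition (4) of Theorem \ref{main} holds, then $N_w\in\cT(K)$ for all
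$w\in K^*$, and $N_z\in\cT(K^*)$ for all $z\in K$.
\end{theorem}

\begin{proof}
The two claims are symmetric, so we prove the first. Let
$\Gamma=K\times K^*$, write $\xi=(z,w)$, and let $p_j$ be the given
polynomials. Since $|p_j^\#|\le|p_j|$ on $\Omega_\Gamma$ and
$p_j(0)\to1$, the maximum principle shows that $p_j+p_j^\#$ is
$\Gamma$-stable for large $j$. So we may assume $p_j$ is real. Replacing
it by $p_j(\xi/\sqrt2)p_j(-\xi/\sqrt2)/p_j(0)^2$, we may assume it is
also even, with
\[
p_j=1-Q_j+O(|\xi|^4),\qquad Q_j(z,w)\to\ip zw.
\]

Take the branch of $\log p_j$ on $\Omega_\Gamma$ which tends to $0$ at
the origin. Fix $\gamma\in\Gamma$, and for real $\xi$ put
\[
\nu_j(\xi)=-\frac1\pi\lim_{t\downarrow0}\Im\log p_j(\xi+it\gamma),\qquad
H_j(\xi)=2\int_0^\infty\nu_j(s\xi)\frac{ds}{s^3}.
\]
The function $\nu_j$ vanishes near $0$. It is bounded, because
$\arg p_j$ varies by at most $\pi\deg p_j$ along a segment in the tube.
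It is odd, because $p_j$ is real and even. It is nondecreasing for the
order of $\Gamma$, because $\Im\partial_v\log p_j\le0$ for $v\in\Gamma$.

If $\xi\in\Gamma$, then $p_j(t\xi)=\prod_m(1-\lambda_m^2t^2)$ with
$\lambda_m>0$, and $\nu_j(s\xi)=\#\{m:\lambda_ms>1\}$ for almost every
$s$. Hence
\[
H_j(\xi)=\sum_m\lambda_m^2=Q_j(\xi)\qquad(\xi\in\Gamma).
\]
As $H_j$ is odd and nondecreasing, it follows that
$|H_j(\xi)|\le C'|\xi|^2$ with $C'$ independent of $j$.

For fixed $w$ and $t>0$, the function
$z\mapsto\log p_j((z,w)+it\gamma)$ is holomorphic with bounded gradient
on $\Omega_K$. Its imaginary part on $V$ therefore lies in $\cT(K)$. By
dominated convergence and Fubini's theorem, so do $\nu_j(\cdot,w)$ and
$H_j(\cdot,w)$.

Fix a free ultrafilter on the positive integers. For $w\in K^*$, let
$H^w$ be the weak-$*$ limit of $H_j(\cdot,w)$ in $L^\infty_{\rm loc}$
along it. Then $H^w\in\cT(K)$, and almost everywhere
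\begin{equation}\label{props}
0\le H^w\le N_w,\qquad H^w=\ip\cdot w\text{ on }K,\qquad
H^{w'}\le H^w\ \text{ if }w'\le w.
\end{equation}
For the upper bound, use \eqref{Nw} and $H_j(z,w)\le Q_j(z',w)$ for
$z'\in K$, $z'\ge z$. For the lower bound, use
$H_j(z,w)\ge-Q_j(z',\epsilon w)$ for $z'\in K$, $z'\ge-z$, $\epsilon>0$.

Replace $H^w$ by the limit, along the same ultrafilter, of
$m^{-1}\int_0^me^{-s}H^w(e^sz)\,ds$. This keeps \eqref{props} and
membership in $\cT(K)$, and makes $H^w$ positively homogeneous of degree
one. Since $N_w=0$ on $-K$, Lemma \ref{odd} below shows that
$H^w(z)-H^w(-z)$ is linear. By \eqref{props} it equals $\ip zw$, and so
$H^w(z)\ge\ip zw$. Thus
\[
H^w(z)\ge H^{w'}(z)\ge\ip z{w'}\qquad\text{for }w'\in K^*,\ w'\le w.
\]
Taking a countable dense set of $w'$ gives $H^w=N_w$ almost everywhere.
\end{proof}

\begin{lemma}\label{odd}
Suppose $H\in\cT(K)$ is a locally bounded function which is positively
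homogeneous of degree one and vanishes on $-K$. Then $H(z)-H(-z)$ is
linear.
\end{lemma}

\begin{proof}
It suffices to show that each second derivative $U$ of $H$ is even. The
Fourier transform of $U$ is homogeneous of degree $1-n>-n$. A homogeneous
distribution of this degree on $V^*\setminus\{0\}$ has a unique
homogeneous extension \cite[Theorem 3.2.3]{Ho}. So $U=U_++U_-$, where
$U_\pm$ is the boundary value of a holomorphic function $\Phi_\pm$ on
$\pm\Omega_K$ which is homogeneous of degree $-1$.

If $z\in\Omega_K$ and $\Re z\in-K$, then $e^{-i\theta}z\in\Omega_K$ for
$0\le\theta\le\pi/2$. Continuing the homogeneity relation along this arc
gives $\Phi_+(z)=-i\Phi_+(-iz)$. Hence $U_+(-x)=-i\Phi_+(ix)$ for
$x\in K$. In the same way $U_-(-x)=i\Phi_-(-ix)$. Since $U=0$ on $-K$, we
get $\Phi_+(z)=\Phi_-(-z)$ on $iK$, and so on $\Omega_K$. Therefore
$U_+(x)=U_-(-x)$, and $U$ is even.
\end{proof}

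\section{From order intervals to symmetric cones}\label{sec:symmetric}

Assuming the conclusion of Theorem \ref{intervals}, we show that $K$ is
symmetric. This gives (4)$\Rightarrow$(1) in Theorem \ref{main}.

Fix $e\in K$ and a Euclidean norm on $V^*$, and let
$B=\{w\in\ov{K^*}:\ip ew=1\}$. Call $\ell\in B$ \emph{round} if there is
$u\in V$ with
\begin{equation}\label{round}
\ip u\ell=0,\qquad \ip uw\ge|w-\ell|^2\quad(w\in B).
\end{equation}
A point of $B$ farthest from a given point of the hyperplane $\ip ew=1$
is round. Sending the given point to infinity in all directions, as in
the proof of Straszewicz's theorem, we see that $B$ is the closed convex
hull of its round points.

Let $\ell$ be round, and write $\ell(z)=\ip z\ell$. Put
$F=\ov K\cap\ker\ell$ and $W=\operatorname{span}F$. Adding an element of
$F$ to $u$, we may assume $u$ lies in the relative interior of $F$. By
\eqref{round}, $\ov{K^*}\cap u^\perp=[0,\infty)\ell$. By duality,
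$K+\R u=\{\ell>0\}$. So $z+tu\in K$ for large $t$ whenever $\ell(z)>0$.

\begin{lemma}\label{least}
If $\ell(z)>0$, the set $\ov K\cap(z+W)$ has a least element $\rho(z)$.
\end{lemma}

\begin{lemma}\label{quadratic}
The map $X(z)=\ell(z)\rho(z)$ is the restriction of a homogeneous
quadratic map $X:V\to V$.
\end{lemma}

For matrices and $\ell(z)=z_{11}$, the element $z-\rho(z)$ is the Schur
complement, or shorted operator \cite{AT}, and $X(z)=z\ell z$. Quadratic
vector fields of this kind are familiar from the theory of Siegel domains
\cite{KMO}. We first finish the argument, granting the two lemmas.

Write $X(x,y)$ for the polar form. Since $X$ is even and continuous,
\[
X(z)\in\ov K\quad(z\in V),\qquad X(y)\le\ell(y)y\quad(y\in\ov K).
\]
Also $\ell(X(z))=\ell(z)^2$, and $X(u,\cdot)=0$ because
$X(z+tu)=X(z)$. Suppose $y\in\ov K$, $w\in\ov{K^*}$ and $\ip yw=0$. The
nonnegative quadratic form $\ip{X(\cdot)}w$ then vanishes at $y$, so
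$\ip{X(x,y)}w=0$ for every $x$. By the theorem of Schneider and
Vidyasagar \cite{SV}, this means that the linear map $D_x=X(x,\cdot)$
generates a one-parameter group of automorphisms of $K$.

Let $\Psi(z)=\log\int_{K^*}e^{-\ip zw}dw$. Recall from
\cite[Chapter I]{FK} that $\Psi''$ is positive definite, that
$\Psi''(z)z=-\Psi'(z)\in K^*$, and that $\Psi(gz)=\Psi(z)-\log|\det g|$
for automorphisms $g$ of $K$. Let $\alpha(x)$ be the trace of the linear
map $D_x$. Then
\[
\Psi'(z)[X(x,z)]=-\alpha(x).
\]
Taking $x=z$ shows that $\alpha>0$ on $K$. Since $\alpha(u)=0$, the
functional $\alpha$ is a positive multiple of $\ell$. Differentiating the
last identity in $z$ gives
\[
\Psi''(z)[y,X(x,z)]=-\Psi'(z)[X(x,y)].
\]
Identify $V^*$ with $V$ by the inner product $\Psi''(e)$, and put $z=e$.
The right side is symmetric in $x$ and $y$, so $D_e$ is self-adjoint.
Taking $x=e$ gives $D_ee=X(e)=\alpha$.

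Thus every round point lies in $\ov K$, and so $K^*\subset K$. Let $G$ be
the group generated by all the $\exp(tD_e)$, as $\ell$ ranges over the
round points. It preserves $K$ and is closed under adjoints, so it
preserves $K^*$. The vectors $D_ee$ span $V$, so the orbit $Ge$ contains
a neighborhood of $e$. Since $G$ acts by isometries of the Riemannian
metric $\Psi''$, the orbit contains a ball of fixed radius about each of
its points. It is therefore open and closed in $K$, and $Ge=K$. Finally,
$e\in K^*$ under our identification, so $K=Ge\subset K^*$. Hence $K$ is
homogeneous and self-dual.

\begin{proof}[Proof of Lemma \ref{least}]
Let $z'\in K$ and $S=[0,z']\cap F$. The support function $h_S(w)$ is the
decreasing limit of $N_{z'}(w-t\ell)$ as $t\to\infty$, so
$h_S\in\cT(K^*)$. It vanishes on $-K^*$, so by Lemma \ref{odd} it agrees
on $K^*$ with a linear function $\ip\sigma\cdot$. Being a gradient of
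$h_S$, the vector $\sigma$ belongs to $S$. It is the greatest element of
$S$, because $\ip yw\le\ip\sigma w$ for $y\in S$ and $w\in K^*$.

Now let $y_1$ minimize some $w\in K^*$ over $\ov K\cap(z+W)$, and let
$y_2$ be any point of this set. For large $t$, the point $z'=y_1+tu$ lies
in $K$, and both $z'-y_1$ and $z'-y_2$ lie in $S$. So $z'-\sigma$ belongs
to $\ov K\cap(z+W)$ and is below $y_1$ and $y_2$. By minimality it equals
$y_1$, and $y_1\le y_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quadratic}]
Fix $w\in K^*$. For $s>0$ put
\[
g_s(z)=N_{w+s\ell}(z)-s\ell(z)_+
=\min_{z'\ge0,\ z'\ge z}\big\{\ip{z'}w+s(\ell(z')-\ell(z)_+)\big\}.
\]
These functions are nonnegative and nondecreasing in $s$. They lie in
$\cT(K)$, since $\ell(z)_+$ has Fourier transform supported on $\R\ell$.
The symmetry $w'\mapsto w+s\ell-w'$ of the order interval gives
$g_s(z)-g_s(-z)=\ip zw$.

Let $0\le w'\le w+s\ell$, and write $w'=ab$ with $a\ge0$ and $b\in B$. By
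\eqref{round}, $a|b-\ell|^2\le\ip u{w'}\le\ip uw$. So for $\ell(z)<0$,
\[
\ip z{w'}\le a\ell(z)+\sqrt{a\ip uw}\,|z|
\le\frac{\ip uw|z|^2}{4|\ell(z)|}.
\]
It follows that $|\ell(z)g_s(z)|\le C'|z|^2$ on all of $V$, uniformly in
$s$. Hence $g=\lim_sg_s$ is finite off $\ker\ell$, and
$\ell g\in\cT(K)$. For $\ell(z)>0$,
\[
g(z)=\min\{\ip{z'}w:z'\ge0,\ z'-z\in F\}.
\]

Now translate. For $t\ge0$ we have $0\le g(z-tu)\le g(z)$. For large $t$,
the value $g(z-tu)$ is $0$ if $\ell(z)<0$, and it is $\ip{\rho(z)}w$ if
$\ell(z)>0$. By dominated convergence,
\[
\phi(z)=\begin{cases}\ell(z)\ip{\rho(z)}w,&\ell(z)>0,\\
0,&\ell(z)\le0\end{cases}
\]
lies in $\cT(K)$, and $|\phi(z)|\le C'|z|^2$. Since $\phi$ is invariant
under translation by $\R u$, its Fourier transform is supported in
\[
(\ov{K^*}\cup-\ov{K^*})\cap u^\perp=\R\ell.
\]
A tempered distribution has finite order, so for some $m$ we have
$\partial_v^m\phi=0$ for all $v\in\ker\ell$. The function $\ip\rho w$ is
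convex, and hence continuous, on $\{\ell>0\}$. Therefore $\phi$ is a
polynomial on the hyperplane $\ell=1$, of degree at most two by the
growth bound. By homogeneity it is a quadratic form on $\{\ell>0\}$.
Let $w$ run through a basis of $V^*$ contained in $K^*$.
\end{proof}

\section{Symbols of stability preservers}\label{sec:symbols}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{LP}, applied to $K\times K^*$, gives (1)$\Rightarrow$(2).
Clearly (2)$\Rightarrow$(3)$\Rightarrow$(4), and we have just proved
(4)$\Rightarrow$(1). The identity map shows (5)$\Rightarrow$(3). For
(1)$\Rightarrow$(5) we adapt the argument of \cite{BB}, with the
polynomials $h_N$ of \eqref{hN} in place of $\prod(1-z_jw_j/N)^N$.

Let $T$ be a preserver of rank at least two, and let $\mathcal V_N$ be
the span of the polynomials $h_N(\cdot,w)$. Equivalently, $\mathcal V_N$
is spanned by the translates of $\Delta^N$. The part of $h_N$ of degree
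$m$ in $w$ has degree $m$ in $z$ and tends to $(-\ip zw)^m/m!$. For large
$N$ it is therefore the image of $(-\ip zw)^m/m!$ under an invertible
linear map acting on $w$ alone. In particular $\mathcal V_N$ contains any
given polynomial once $N$ is large, and then $\dim T\mathcal V_N\ge2$.

Fix $w\in\Omega_K$. Then $h_N(z,w)$ is a nonzero multiple of
$\Delta(z+v)^N$, where $v=-Nw^{-1}\in\Omega_K$. There is $\delta>0$ such
that $\Delta$ has no zeros within $\delta$ of $z+v$ for any
$z\in\Omega_K$. Factoring along lines gives
\[
|\Delta(z+v+v')|\le(1+|v'|/\delta)^r|\Delta(z+v)|.
\]
So for $q\in\mathcal V_N$, the polynomial $h_N(\cdot,w)+\epsilon q$ is
$K$-stable when $\epsilon$ is small. If $Th_N(\cdot,w)=0$, it follows
that every nonzero element of $T\mathcal V_N$ is $K$-stable. This is
impossible in a space of dimension at least two, since some nonzero
element vanishes at $ie$. Hence $p_N=Th_N$ is $K\times K$-stable for
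large $N$.

The $p_N$ converge coefficientwise to the symbol of $T$. Because of the
invertible maps above, for large $N$ they vanish to the same order at $0$
as the symbol does. Theorem \ref{szasz} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplicial}]
For simplicial cones this is Theorem \ref{BBthm}. Conversely, if the
conclusion of that theorem holds for $K$, then $K$ is symmetric by
Theorem \ref{main}. Suppose it is not simplicial, so that $n>r\ge2$. Let
$\nabla^2$ be the Laplacian of the trace inner product, and put
$T=e^{-\nabla^2}$. Its symbol $e^{-\ip ww-\ip zw}$ is the limit of
$h_N(w,w)h_N(z,w)$, and so belongs to $\cL(K\times K)$.

We test $T$ on a quadratic form, as in \cite[Theorem 2.2]{Liu}. The form
$q(z)=(\tr z)^2-\ip zz$ is a nonzero multiple of
$\partial_e^{r-2}\Delta$, so it is $K$-stable by the Gauss--Lucas
theorem. But $Tq=q+2(n-r)$, and
\[
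Tq(ise)=2(n-r)-(r^2-r)s^2
\]
vanishes for some $s>0$. Thus $T$ does not preserve $K$-stability, a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} W. N. Anderson and G. E. Trapp, \emph{Shorted operators II},
SIAM J. Appl. Math. 28 (1975), 60--71.

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and
P\'olya--Schur programs. I. Linear operators preserving stability},
Invent. Math. 177 (2009), 541--569.

\bibitem{Br} P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur
programs. III. Zero-preservers on Bargmann--Fock spaces},
arXiv:1107.1809.

\bibitem{dB} N. G. de Bruijn, \emph{The roots of trigonometric
integrals}, Duke Math. J. 17 (1950), 197--226.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric
cones}, Oxford University Press, 1994.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic
polynomials}, J. Math. Mech. 8 (1959), 957--965.

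\bibitem{HHJK} B. C. Hall, C.-W. Ho, J. Jalowy and Z. Kabluchko,
\emph{Zeros of random polynomials undergoing the heat flow},
arXiv:2308.11685.

\bibitem{HJK} A. H\"ofert, J. Jalowy and Z. Kabluchko, \emph{Zeros of
polynomial powers under the heat flow}, arXiv:2512.17808.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem{JT} T. J\"orgens and T. Theobald, \emph{Conic stability of
polynomials}, arXiv:1711.07296.

\bibitem{KMO} W. Kaup, Y. Matsushima and T. Ochiai, \emph{On the
automorphisms and equivalences of generalized Siegel domains}, Amer. J.
Math. 92 (1970), 475--498.

\bibitem{Kn} G. Knese, \emph{Global bounds on stable polynomials},
arXiv:1708.01699.

\bibitem{Le} B. Ya. Levin, \emph{Distribution of zeros of entire
functions}, American Mathematical Society, 1980.

\bibitem{LS} E. H. Lieb and A. D. Sokal, \emph{A general Lee--Yang
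theorem for one-component and multicomponent ferromagnets}, Comm. Math.
Phys. 80 (1981), 153--179.

\bibitem{Liu} D.-Z. Liu, \emph{Lee--Yang circle theorem for the $O(D)$
model}, arXiv:2612.44175.

\bibitem{Loos} O. Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460,
Springer, 1975.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic theory of
polynomials}, Oxford University Press, 2002.

\bibitem{SV} H. Schneider and M. Vidyasagar, \emph{Cross-positive
matrices}, SIAM J. Numer. Anal. 7 (1970), 508--519.

\bibitem{Sz} O. Sz\'asz, \emph{On sequences of polynomials and the
distribution of their zeros}, Bull. Amer. Math. Soc. 49 (1943),
377--383.

\bibitem{Vl} V. S. Vladimirov, \emph{Methods of the theory of generalized
functions}, Taylor \& Francis, 2002.

\end{thebibliography}

\end{document}
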